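\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}

\title{Generalized Severi Varieties Relative to a Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the dimension theorem of L.~Caporaso and J.~Harris from tangency conditions along a line to tangency conditions along a smooth plane curve $D$ of degree $n$, for curves of large degree and genus.

In this setting the naive dimension count can fail. Let $D$ be very general with $n\ge5$. For curves of large degree $d$ and genus at least $d^2/(2n+6)$ with any prescribed intersection with $D$, we show that cyclic covers of the plane branched along $D$ are the only cause of failure. Each component exceeds the expected dimension by exactly the geometric genus of the largest such cover to which its curves lift, and its general member is nodal. We also treat every smooth $D$ in genus at least $d^2/8$.
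\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Integral complex plane curves of degree $d$ and geometric genus $g$ depend on $3d+g-1$ parameters, and a general one is nodal. This theorem of O.~Zariski~\cite{Za} and of E.~Arbarello and M.~Cornalba~\cite{AC} underlies J.~Harris' proof~\cite{Ha} that Severi varieties are irreducible.

In 1998, L.~Caporaso and J.~Harris~\cite{CH} proved its analogue for curves with prescribed tangencies to a line, and used it to find a recursion for the \emph{relative Severi degrees} $N^\delta_{\alpha,\beta}$. R.~Vakil~\cite{Va} replaced the line by a conic. Building on work of S.~Fomin and G.~Mikhalkin~\cite{FM}, F.~Block~\cite{Bl} expressed the numbers $N^\delta_{\alpha,\beta}$ through relative node polynomials. A.~Zahariuc~\cite{Zh} proved irreducibility for the corresponding varieties of integral curves.

For tangency to a curve $D$ of higher degree, the first step of this theory is already problematic. The usual computation of the dimension needs the number of tangency conditions to be smaller than $3d$, so that a twisted normal bundle is non-special. Beyond this bound the expected dimension can be wrong (Example~\ref{ex:double}). In this paper we determine when it is wrong, and by how much, for most values of the genus.

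Fix a smooth curve $D=\{F=0\}\subset\PP^2$ of degree $n\ge4$. For a divisor $\zeta\in|\OO_D(d)|$, with arbitrary multiplicities, let $V_g(\zeta)$ be the variety of integral plane curves of degree $d$ and geometric genus $g$ that cut out $\zeta$ on $D$ and are smooth at the points of $\zeta$. We write $\delta=\binom{d-1}2-g$ and always assume $\delta\ge0$. The \emph{expected dimension} of $V_g(\zeta)$ is
\[
e\stackrel{\text{def}}{=}\binom{d-n+2}{2}-\delta=g-1-(n-3)d+\binom{n-1}{2}.
\]
For a divisor $a$ of $n$, the \emph{cyclic plane} $Y_a$ is the smooth surface $w^a=F$ in the total space of $\OO(n/a)$. Thus $Y_1=\PP^2$. The \emph{index} of a curve is the largest $a$ such that its normalization map lifts to $Y_a$. The index of an irreducible family is that of its general member. Our main result is a formula for the dimension of every component.

\begin{theorem}
\label{thm:main}
Let $D$ be very general of degree $n\ge5$. There is a $d_0$ such that the following holds for all $d\ge d_0$, all $g\ge d^2/(2n+6)$ and all $\zeta\in|\OO_D(d)|$. An irreducible component $W$ of $V_g(\zeta)$ of index $a$ has dimension
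\begin{equation}
\label{eqn:main}
\dim W=e+p_g(Y_a)=g-1-(n-3)d+\sum_{j=1}^{a}\binom{jn/a-1}{2},
\end{equation}
and its general member is nodal. A component of index $1$ exists.
\end{theorem}

For $n\ge5$ and $a\ge2$ we have $p_g(Y_a)>0$. So a component is superabundant if and only if its curves lift to a non-trivial cyclic plane. The hypothesis on $g$ admits, asymptotically, a fraction $\frac{n+2}{n+3}$ of all numbers of nodes. No generality is required of $\zeta$. If we also drop the generality of $D$, we retain three quarters of the range.

\begin{theorem}
\label{thm:any}
Let $D$ be any smooth curve of degree $n\ge4$. For $d$ large, $g\ge d^2/8$ and any $\zeta$, each component of $V_g(\zeta)$ of index $1$ has dimension $e$ and nodal general member. Each component of index $a$ has dimension at least $e+p_g(Y_a)$.
\end{theorem}

Here and below, the bound implicit in ``$d$ large'' never depends on $g$ or $\zeta$. We say that $g$ is \emph{in range} if $g\ge d^2/8$, or if $D$ is very general and $g\ge d^2/(2n+6)$.

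Now let $\alpha,\beta$ be sequences of non-negative integers with $\sum_i i(\alpha_i+\beta_i)=nd$, and put $|\beta|=\sum_i\beta_i$. Let $Z(\alpha,\beta)\subset|\OO_D(d)|$ consist of the divisors that have multiplicity $i$ at $\alpha_i$ given points and at $\beta_i$ further points, for all $i$. The \emph{generalized Severi variety} $V_g(\alpha,\beta)$ is the union of the $V_g(\zeta)$ over $\zeta\in Z(\alpha,\beta)$. We call $\zeta$, or $(\alpha,\beta)$, \emph{coprime} if $n$ and the multiplicities that occur have greatest common divisor $1$. A single transverse intersection point suffices for this.

\begin{theorem}
\label{thm:alphabeta}
Let $d$ be large, $g$ in range and $(\alpha,\beta)$ coprime. Then each component of $V_g(\alpha,\beta)$ dominates a component $Z$ of $Z(\alpha,\beta)$, has dimension $e+\dim Z$, and has nodal general member. If $\beta_1>(n-1)(n-2)$, then $V_g(\alpha,\beta)$ is non-empty and of pure dimension
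\[
3d+g-1-(nd-|\beta|),
\]
for every position of the given points.
\end{theorem}

For $n=1$ the last expression is the number $2d+g-1+|\beta|$ of \cite{CH}. We also control the singularities of these varieties.

\begin{proposition}
\label{prop:normal}
Fix $c\ge1$. For $d$ large, $g$ in range and $\zeta$ coprime, the scheme of $\delta$-nodal curves in $V_g(\zeta)$ is a normal local complete intersection. Its singular locus has codimension greater than $c$.
\end{proposition}

For smaller genus we obtain only a structural statement.

\begin{proposition}
\label{prop:eps}
Let $D$ be smooth and fix $\eps>0$. For $d$ large and $2g\ge\eps d^2$, the general member of a component of $V_g(\zeta)$ of dimension greater than $e$ lifts to a finite normal cover of $\PP^2$ of degree between $2$ and $1/\eps$. The ramification curves of this cover that do not lie over $D$ have negative definite intersection matrix.
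\end{proposition}

These results fall short of a full solution of the Severi problem relative to $D$. We do not determine the number of components, we do not know whether \eqref{eqn:main} holds for $g<d^2/(2n+6)$, and $d_0$ is not made explicit.

The proof has three steps. First, an obstruction to deforming a curve is a section of $\OO(n-3)$ on its normalization. When the genus is large, such a section is algebraic of bounded degree over the plane. This is the classical principle of Halphen and Castelnuovo that a curve of large genus lies on a surface of small degree. Second, the curves of a large family almost avoid the ramification of the resulting cover away from $D$. Third, an inequality of X.~Chen~\cite{Ch} and of G.~Pacienza and E.~Rousseau~\cite{PR} bounds the degree of this ramification. The cover is then cyclic by a connectedness argument in the manner of M.~Nori~\cite{No}.

In related work, L.~Chiantini and E.~Sernesi~\cite{CS} used rank two bundles to prove regularity of Severi varieties on surfaces of general type in about half of the range of nodes. Superabundant components on surfaces in $\PP^3$ were found by L.~Chiantini and C.~Ciliberto~\cite{CC}. T.~Dedieu and E.~Sernesi~\cite{DS} studied nodality of general equigeneric curves on several classes of surfaces. Our index is a splitting number in the sense of T.~Shirane~\cite{Sh}. A recent account of generalized Severi varieties is \cite{BCD}.

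The paper has the following plan. Section~\ref{sec:families} collects lower and upper bounds for the dimension of a family. In Section~\ref{sec:covers} we construct the covers, and in Section~\ref{sec:cyclic} we classify them. The results above are proved in Section~\ref{sec:proofs}.

\section{Equigeneric Families and Cyclic Planes}
\label{sec:families}

We identify a member of $V_g(\zeta)$ with its normalization map $f\colon C\to\PP^2$. We write $\OO_C(j)=f^*\OO(j)$ and $\Sigma=f^{-1}(D)_{\rm red}$. On a surface $\pi\colon Y\to\PP^2$, the letter $h$ denotes the pull-back of the class of a line.

Over $\PP^2\setminus D$, the cover $Y_a$ corresponds to the quotient $\ZZ/a$ of $H_1(\PP^2\setminus D)=\ZZ/n$. Hence the index of $f$ is the index of the image of $H_1(C\setminus\Sigma)$ in $\ZZ/n$, and $f$ lifts to $Y_b$ exactly when $b$ divides it. Small loops around $\Sigma$ show that the index divides all multiplicities of $\zeta$.

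If $D_a\subset Y_a$ is the reduced preimage of $D$, then
\begin{equation}
\label{eqn:cyclic}
K_{Y_a}+D_a=(n-3)h,\qquad \pi_*\OO_{Y_a}=\bigoplus_{i=0}^{a-1}\OO(-in/a).
\end{equation}
It follows that
\begin{equation}
\label{eqn:forms}
h^0(K_{Y_a}+D_a)=\chi(K_{Y_a}+D_a)=\sum_{j=1}^a\binom{jn/a-1}{2}=\binom{n-1}{2}+p_g(Y_a).
\end{equation}

\begin{example}
\label{ex:double}
Let $n$ be even and $d=2b$ with $b\ge n$. For general forms $A$ and $B$ of degrees $b$ and $b-n/2$, the curve $A^2=FB^2$ is everywhere tangent to $D$ and lifts to $Y_2$. It has $b(b-n/2)$ nodes, at the points $A=B=0$. If we fix the restriction of $A$ to $D$, these curves depend on
\[
\binom{b-n+2}{2}+\binom{b-n/2+2}{2}=e+\binom{n/2-1}{2}
\]
parameters, in agreement with \eqref{eqn:main}. Thus superabundance occurs already with about $d^2/4$ nodes.
\end{example}

Recall that the equigeneric locus in the versal deformation space of a plane curve singularity has codimension equal to the $\delta$-invariant \cite{DH}. The versal space is smooth. So in an irreducible family of integral curves of arithmetic genus $p$ on a smooth surface, each component of the locus of geometric genus $g$ has codimension at most $p-g$.

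\begin{lemma}
\label{lem:lower}
If $d>n(n-3)$, a component $W$ of $V_g(\zeta)$ of index $a$ has dimension at least $e+p_g(Y_a)$.
\end{lemma}

\begin{proof}
Let $\tilde C\subset Y_a$ be a lift of a general member of $W$. The curves in $|\tilde C|$ that cut out the same divisor on $D_a$ form an affine space of dimension $h^0(\tilde C-D_a)$. Since $h\cdot(K_{Y_a}+D_a-\tilde C)<0$, we have $h^2(\tilde C-D_a)=0$. Therefore
\[
h^0(\tilde C-D_a)\ge\chi(\tilde C-D_a)=\chi(K_{Y_a}+D_a)+p_a(\tilde C)-1-(n-3)d .
\]
By \eqref{eqn:forms}, the curves of genus $g$ in this space form a family of dimension at least $e+p_g(Y_a)$ at $\tilde C$. Near $\tilde C$, push-forward maps this family into $W$ with finite fibers.
\end{proof}

\begin{lemma}
\label{lem:exists}
If $d>n$ and $\delta\le\binom{d-n-1}{2}$, then $V_g(\zeta)$ has a component of dimension $e$.
\end{lemma}

\begin{proof}
By Severi's classical results (see \cite{Ha}) there is an integral $\delta$-nodal curve $\{u_0=0\}$ of degree $d-n$, and its nodes impose independent conditions on forms of degree $d-n$. Move it so that it is transverse to $D$ and avoids $\zeta$. Let $z$ be a form of degree $d$ that cuts out $\zeta$, and consider the forms $Fu+tz$ for $(u,t)$ near $(u_0,0)$.

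The $\delta$ nodes persist along a submanifold of codimension $\delta$ on which $dt\ne0$. Follow an arc in it parametrized by $t$. The nodes at the points $F=u_0=0$ are smoothed, because $z$ does not vanish there. For small $t\neq0$ we obtain a member of $V_g(\zeta)$ whose $\delta$ nodes impose independent conditions in degree $d-n$.
\end{proof}

Upper bounds come from the line bundle
\[
M_f\stackrel{\text{def}}{=}\omega_C\otimes\OO_C(3-n).
\]
For an effective divisor $E$ on $C$, the Riemann--Roch theorem gives
\begin{equation}
\label{eqn:RR}
h^0(M_f(-E))=g-1-(n-3)d-\deg E+h^0\big(\OO_C(n-3)(E)\big).
\end{equation}

Consider a family of members of $V_g(\zeta)$ over an irreducible variety $S$ that is quasi-finite over $V_g(\zeta)$. After shrinking $S$, it is smooth, the normalizations form a smooth family, and the points of $\Sigma$ trace out disjoint sections. Let $\xi$ be a tangent vector to $S$ at $f$. Lift it locally to a vector field $\tilde\xi$ on the total space that is tangent to these sections. For a local generator $\Omega$ of $\OO(K_{\PP^2}+D)$, contract the pull-back of $\Omega$ with $\tilde\xi$ and restrict to $C$. The result does not depend on the lift, and defines a meromorphic section $v(\xi)$ of $M_f$.

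\begin{lemma}
\label{lem:upper}
Let $f$ be a general point of $S$.
\begin{enumerate}
\item The map $v$ is an injection of $T_fS$ into $H^0(M_f)$.
\item Let $\pi\colon Y\to\PP^2$ be generically finite, with $Y$ a smooth projective surface on which $D_Y=\pi^{-1}(D)_{\rm red}$ has normal crossings. Define the effective divisor $R$ by $K_Y+D_Y=\pi^*(K_{\PP^2}+D)+R$. Suppose that the family lifts to maps $\tilde f\colon C\to Y$ with image not contained in $R$. Then every $v(\xi)$ vanishes along the positive part of $\tilde f^*R-\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a point of $\zeta$ choose coordinates with $D=\{y=0\}$ and $\Omega=dx\wedge dy/y$. Along an arc in $S$ with parameter $s$, the family is given by functions $x(s,t)$, $y(s,t)$ with $x(s,0)=0$ and with $y$ equal to a power of $t$ times a unit. Then
\begin{equation}
\label{eqn:local}
v(\partial_s)=\frac{x_sy_t-y_sx_t}{y}\,dt
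\end{equation}
is holomorphic, as $x_s$ vanishes at $t=0$. If $v(\xi)=0$, then the deformation is tangent to the curve, so $\xi$ is killed by the differential of $S\to|\OO(d)|$. This differential is injective at a general point.

(2) Locally $\pi^*\Omega=r\,\Omega_Y$, where $r$ is an equation of $R$ and $\Omega_Y$ generates $\OO(K_Y+D_Y)$. The pull-back of $\Omega_Y$ to the total space has logarithmic poles along the sections and no other poles. So its contraction with $\tilde\xi$ has at most simple poles along $\Sigma$. Hence the divisor of $v(\xi)$ is at least $\tilde f^*R-\Sigma$, and it is effective by (1).
\end{proof}

\section{Covers Attached to Large Families}
\label{sec:covers}

By \eqref{eqn:RR} and Lemma~\ref{lem:upper}, a family can be superabundant only if $\OO_C(n-3)$ has sections that do not come from the plane. We now show that all such sections come from covers of a special kind. On normal surfaces we use Mumford's intersection product, which satisfies the Hodge index theorem.

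\begin{definition}
\label{def:negligible}
A \emph{cover} is a finite morphism $\pi\colon Y\to\PP^2$ from a normal integral surface. Its \emph{interior ramification} is the divisor $R_Y=\sum(e_\Gamma-1)\Gamma$. The sum is over the curves $\Gamma\subset Y$ that do not lie over $D$, and $e_\Gamma$ is the ramification index. A reduced curve $\Xi\subset Y$, possibly empty, is \emph{$\eps$-negligible} if
\[
(h+\Theta)^2\le1/\eps
\]
for every real divisor $\Theta$ supported on $\Xi$.
\end{definition}

Suppose that $\Xi$ is $\eps$-negligible. Taking $\Theta=0$ gives $\deg\pi\le1/\eps$. If $\Theta\ne0$ is effective and supported on $\Xi$, then $h\cdot\Theta>0$. Maximizing $(h+t\Theta)^2$ over $t$, we get
\begin{equation}
\label{eqn:negative}
\Theta^2<0\qquad\text{and}\qquad\frac{(h\cdot\Theta)^2}{-\Theta^2}\le\frac1\eps-\deg\pi .
\end{equation}
Replacing the coefficients of a divisor by their absolute values cannot lower its square. So the components of $\Xi$ have negative definite intersection matrix.

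\begin{lemma}
\label{lem:castelnuovo}
Fix $\eps>0$ and $j\ge1$, and suppose that $2g\ge\eps d^2$.
\begin{enumerate}
\item For all $l\ge1$ we have $h^0(\OO_C(l))\le2+l^2/\eps$.
\item There is an $l$, depending only on $\eps$ and $j$, with the following property. If $d>l$, each $\theta\in H^0(\OO_C(j))$ satisfies an equation $P(x_0,x_1,x_2,\theta)=0$. Here $P$ is irreducible, involves the last variable, and is homogeneous of degree at most $l$ for the weights $(1,1,1,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $|\OO_C(l)|$ maps $C$ birationally onto a non-degenerate curve of degree $ld$ in some $\PP^r$ with $r\ge2$. Castelnuovo's bound \cite[Chapter~III]{ACGH} implies $g\le(ld)^2/(2r-2)$, which is (1).

The number of weighted monomials of degree $l$ grows like $l^3$. For a suitable $l$ it exceeds $2+l^2/\eps$, so $\theta$ satisfies a non-zero equation of degree $l$. As $C$ is integral, an irreducible factor of this equation vanishes on $C$. The factor involves $\theta$ because $d>l$.
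\end{proof}

\begin{proposition}
\label{prop:cover}
Fix $D$, $\eps>0$, $j\ge1$ and $c\ge0$. Let $d$ be large and $2g\ge\eps d^2$. Let $f$ be a general member of an irreducible subvariety $W\subset V_g(\zeta)$ with $\dim W\ge e-c$. Then for every $\theta\in H^0(\OO_C(j))$ there are a cover $Y$, a lift $\tilde f\colon C\to Y$ and a rational section $\vartheta$ of $\OO_Y(jh)$ such that:
\begin{enumerate}
\item $\tilde f^*\vartheta=\theta$;
\item the union of the support of $R_Y$ and the polar curve of $\vartheta$ is $\eps$-negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
All implied constants depend only on $D$, $\eps$, $j$ and $c$.

\smallskip
{\bf Step 1: A bounded family of surfaces.}
Each polynomial $P$ as in Lemma~\ref{lem:castelnuovo}(2) defines an irreducible surface in the total space of $\OO(j)$. Let $S_P$ be its closure in the associated $\PP^1$-bundle. Choose a resolution $X_P\to S_P$ on which the reduced preimage $D_P$ of $D$ has normal crossings. The map $\pi\colon X_P\to\PP^2$ is generically finite. Let $R$ be as in Lemma~\ref{lem:upper}(2). No component of $R$ dominates $D$, so $\pi(R\cap D_P)$ is finite.

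Let $\Gamma_1,\dots,\Gamma_q$ be the curves on $X_P$ that lie in $R$, or are contracted by $\pi$, or map into the section at infinity. Choose a plane curve $B_P$, possibly non-reduced, such that $\pi^*B_P\ge R$, all $\Gamma_i$ map into $B_P$, and $X_P\to S_P$ is an isomorphism over $\PP^2\setminus B_P$.

The polynomials $P$ form a scheme of finite type. By generic smoothness and Noetherian induction, we can make these choices in finitely many smooth families. Consequently, only finitely many values occur for $\deg B_P$, for the cardinality of $\pi(R\cap D_P)$, and for the intersection matrix of $h,\Gamma_1,\dots,\Gamma_q$.

Suppose that $P(\theta)=0$ and $d>\deg B_P$. Then $(f,\theta)\colon C\to S_P$ lifts to a map $\tilde f\colon C\to X_P$. Its image $\tilde C$ is none of the $\Gamma_i$, and $h\cdot\tilde C=d$.

\smallskip
{\bf Step 2: The numbers $\Gamma_i\cdot\tilde C$ are bounded.}
Over a dense open subset of $W$, the triples $(f,\theta,P)$ with $P(\theta)=0$ form a scheme of finite type. Stratify it by irreducible varieties over which the lifts form families, so that $R\cdot\tilde C$ is constant on each stratum. Since $f$ is general, we need only consider strata that dominate $W$.

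In such a stratum choose a subvariety that is quasi-finite and dominant over $W$. Take a component $S$ of a general fiber of its projection to the space of polynomials. Then $\dim S\ge e-O(1)$, and all members of $S$ lift to one surface $X_P$.

For a general member of $S$, let $E$ be the positive part of $\tilde f^*R-\Sigma$. At most one point of $C$ lies over each point of $\pi(R\cap D_P)$, so
\[
\deg E\ge R\cdot\tilde C-O(1).
\]
Also $E\le f^*B_P$, so Lemma~\ref{lem:castelnuovo}(1) gives
\[
h^0\big(\OO_C(n-3)(E)\big)\le h^0\big(\OO_C(n-3+\deg B_P)\big)=O(1).
\]
By Lemma~\ref{lem:upper} and \eqref{eqn:RR},
\[
e-O(1)\le\dim S\le h^0(M_f(-E))\le e-R\cdot\tilde C+O(1).
\]
Hence $R\cdot\tilde C=O(1)$ on the whole stratum. This bounds $\Gamma_i\cdot\tilde C$ for the components of $R$, which include all curves contracted to points outside $D$. If $\Gamma_i$ is contracted to a point of $D$, then $\Gamma_i\cdot\tilde C$ is at most the multiplicity of $f(C)$ at that point, which is at most $1$. If $\Gamma_i$ maps to infinity, then $\Gamma_i\cdot\tilde C=0$, because $\theta$ is regular.

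\smallskip
{\bf Step 3: The index theorem.}
We have $K_{X_P}\cdot\tilde C\le(n-3)d+R\cdot\tilde C$. By adjunction,
\[
\tilde C^2\ge2g-2-K_{X_P}\cdot\tilde C\ge\eps d^2-O(d).
\]
Call one of our finitely many intersection matrices \emph{bad} if $(h+\Theta)^2>1/\eps$ for some real combination $\Theta$ of the $\Gamma_i$. Fix one such $\Theta$ for each bad matrix. If the matrix of $X_P$ were bad, the Hodge index theorem and Step~2 would give
\[
(h+\Theta)^2\big(\eps d^2-O(d)\big)\le\big((h+\Theta)\cdot\tilde C\big)^2=(d+O(1))^2 .
\]
This is impossible for large $d$. So the matrix of $X_P$ is not bad.

Finally, let $X_P\to Y\to\PP^2$ be the Stein factorization, and let $\vartheta$ be the fiber coordinate of $\OO(j)$. The numerical pull-back to $X_P$ of a component of $R_Y$, or of a polar curve of $\vartheta$, is supported on the $\Gamma_i$. This proves (2).
\end{proof}

\section{Classification of the Covers}
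\label{sec:cyclic}

For an integral plane curve $B\ne D$, let $g(B)$ be its geometric genus and $i(B)$ the number of points of its normalization over $D$. We consider numbers $\lambda>0$ such that
\begin{equation}
\label{eqn:lambda}
2g(B)-2+i(B)\ge(n-3-\lambda)\deg B\qquad\text{for all }B .
\end{equation}
As $i(B)\ge1$, the value $\lambda=n-2$ works for every $D$. For very general $D$, the theorem of Chen~\cite{Ch} and Pacienza--Rousseau~\cite{PR} states that \eqref{eqn:lambda} holds with $\lambda=1$.

We also use adjunction on normal surfaces \cite[Section~3.3]{Ko}. Let $\Gamma$ be an integral curve on a normal projective surface $Y$, and let $\Delta$ be a reduced curve, possibly empty, that does not contain $\Gamma$. The different of $\Delta$ on the normalization of $\Gamma$ is effective. Its coefficient is at least $1$ at each point over $\Gamma\cap\Delta$, since the pair $(Y,\Gamma+\Delta)$ is not purely log terminal there. Thus, if there are $i$ such points,
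\begin{equation}
\label{eqn:adjunction}
(K_Y+\Delta+\Gamma)\cdot\Gamma\ge2g(\Gamma)-2+i .
\end{equation}

In the next two lemmas, $\pi\colon Y\to\PP^2$ is a cover such that the support of $R_Y$ is $\eps$-negligible.

\begin{lemma}
\label{lem:degree}
If \eqref{eqn:lambda} holds and $R_Y\ne0$, then $h\cdot R_Y<\lambda(1/\eps-\deg\pi)$.
\end{lemma}

\begin{proof}
With $\Delta=\pi^{-1}(D)_{\rm red}$ we have $K_Y+\Delta=(n-3)h+R_Y$. Let $\Gamma$ be a component of $R_Y$, of degree $\mu$ over its image $B$. We apply \eqref{eqn:adjunction}, then the Riemann--Hurwitz formula for the normalizations of $\Gamma$ and $B$, and then \eqref{eqn:lambda}:
\[
\big((n-3)h+R_Y+\Gamma\big)\cdot\Gamma\ge\mu\big(2g(B)-2+i(B)\big)\ge(n-3-\lambda)\,h\cdot\Gamma .
\]
Since $\Gamma^2<0$, we get $R_Y\cdot\Gamma>-\lambda\,h\cdot\Gamma$. Summing over the components gives $-R_Y^2<\lambda\,h\cdot R_Y$. Now use \eqref{eqn:negative} with $\Theta=R_Y$.
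\end{proof}

\begin{lemma}
\label{lem:central}
If the reduced curve $B=\pi(R_Y)$ has degree less than $n$, then $Y$ is one of the cyclic planes $Y_a$.
\end{lemma}

\begin{proof}
Let $T\to\PP^2$ be the Galois closure of $Y$, with group $G$. Write $Y=T/H$, so that $H$ contains no non-trivial normal subgroup of $G$.

We first show that only one curve of $T$ lies over $D$. Blow up common points of the strict transforms of $D$ and $B$ until they are disjoint. This takes at most $n\deg B<n^2$ blow-ups. So the strict transform $D'$ of $D$ on the resulting surface $X'$ has positive square. Since $D$ is smooth, $D'$ meets the exceptional divisor transversally, at smooth points of the latter.

Let $T'$ be the normalization of $X'$ in the function field of $T$. Along $D'$, the branch locus of $T'\to X'$ lies in a normal crossing divisor. Near a point over $D'$, the cover is therefore dominated by a map $(u,v)\mapsto(u^k,v^k)$, and the preimage of $D'$ is locally irreducible. Hence the components of this preimage are disjoint. By the projection formula each has positive square. By the Hodge index theorem there is only one.

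Let $I\subset G$ be the inertia group of this curve. The curve is $G$-invariant, so $I$ is normal. The action of $I$ on the conormal line at the generic point is a faithful character $I\to\CC^*$, which is invariant under conjugation by $G$. Thus $I$ is cyclic and central.

The cover $Y'=T/HI$ is unramified over the generic point of $D$, so $K_{Y'}=-3h+R_{Y'}$. The preimage of $R_{Y'}$ in $Y$ is supported on $R_Y$. By \eqref{eqn:negative}, every non-zero effective divisor supported on $R_{Y'}$ has negative square. For a component $\Gamma$ of $R_{Y'}$, inequality \eqref{eqn:adjunction} with $\Delta=\emptyset$ gives
\[
R_{Y'}\cdot\Gamma\ge3h\cdot\Gamma-2-\Gamma^2>0 .
\]
If $R_{Y'}$ were non-zero, it would thus have positive square. So $R_{Y'}=0$. By purity of the branch locus $Y'$ is \'etale over $\PP^2$, and hence $Y'=\PP^2$.

We conclude that $G=HI$. As $I$ is central, $H$ is normal, hence trivial. So $Y$ is a Galois cover with cyclic group $I$. In a Galois cover, $R_Y$ is the pull-back of an effective rational divisor on $\PP^2$, so \eqref{eqn:negative} forces $R_Y=0$. A cyclic cover branched only along $D$ corresponds to a quotient of $H_1(\PP^2\setminus D)=\ZZ/n$, and is one of the $Y_a$.
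\end{proof}

\begin{proposition}
\label{prop:cyclic}
Suppose that $\eps=1/4$, or that $D$ is very general and $\eps=1/(n+3)$. Then every cover whose interior ramification has $\eps$-negligible support is one of the $Y_a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:central} it suffices to show that $h\cdot R_Y<n$. A cover of degree at most $2$ is Galois, so $R_Y=0$ as in the previous proof. If the degree is at least $3$ and $R_Y\neq0$, then Lemma~\ref{lem:degree} gives $h\cdot R_Y<\lambda(1/\eps-3)$. The right-hand side is $n-2$ in the first case and $n$ in the second.
\end{proof}

\section{Dimension and Nodality}
\label{sec:proofs}

Three more lemmas precede the proofs of the main results. The first is a Noether--Lefschetz statement, which we prove by Griffiths' residue calculus \cite[Chapter~6]{Vo}.

\begin{lemma}
\label{lem:NL}
If $D$ is very general and $n\ge5$, then every $Y_a$ has Picard number $1$.
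\end{lemma}

\begin{proof}
Each $Y_a$ is a quotient of the surface $Y_n=\{w^n=F\}\subset\PP^3$, so we may take $a=n$. The Jacobian ring $J$ of $F$ is Gorenstein with socle in degree $3n-6$. The primitive part of $H^{1,1}(Y_n)$ is
\[
\bigoplus_{i=0}^{n-2}w^iJ_{2n-4-i},
\]
and the covering group acts on the $i$th summand by the character $i+1\in\ZZ/n$. The derivative of the period map in the direction of a form of degree $n$ is multiplication by this form, up to a non-zero constant. For $i\ge2$, no non-zero element of $J_{2n-4-i}$ is killed by $J_n$, by Gorenstein duality.

For very general $F$, the algebraic classes stay of type $(1,1)$ under all deformations of $F$. So the primitive part of the complexified N\'eron--Severi group involves only the characters $1$ and $2$. It is stable under complex conjugation, so it also involves only the characters $-1$ and $-2$. For $n\ge5$ it must vanish.
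\end{proof}

\begin{lemma}
\label{lem:sections}
Fix $j\ge1$ and $c\ge0$. Let $d$ be large and $g$ in range. Let $f$ be a general member of an irreducible $W\subset V_g(\zeta)$ of index $a$ and dimension at least $e-c$. If $Y_a$ has no curve of negative square, then pull-back along a lift of $f$ is an isomorphism
\[
H^0\big(Y_a,\OO(jh)\big)\longrightarrow H^0\big(\OO_C(j)\big).
\]
\end{lemma}

\begin{proof}
The map is injective once $d>aj$. Let $\theta\in H^0(\OO_C(j))$. By Propositions~\ref{prop:cover} and~\ref{prop:cyclic}, it is the pull-back of a rational section $\vartheta$ on some $Y_b$ to which $f$ lifts. Then $b$ divides $a$. By \eqref{eqn:negative}, a polar curve of $\vartheta$ would have negative square. So would its pull-back to $Y_a$, and hence some component of that pull-back. Therefore $\vartheta$ is regular. Any two lifts of $f$ to $Y_b$ differ by a covering transformation, so $\theta$ lies in the image.
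\end{proof}

\begin{lemma}
\label{lem:nodal}
Let $d$ be large and $g$ in range. Let $W$ be a component of $V_g(\zeta)$ of index $a$, and suppose that $Y_a$ has no curve of negative square. Then $\dim W=e+p_g(Y_a)$, and the general member of $W$ is nodal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lower} we have $\dim W\ge e+p_g(Y_a)$, so Lemma~\ref{lem:sections} applies to a general member $f$. With $j=n-3$, and with \eqref{eqn:forms} and \eqref{eqn:RR}, it gives $h^0(M_f)=e+p_g(Y_a)$. Lemma~\ref{lem:upper}(1) now yields the dimension, and shows that $v\colon T_fW\to H^0(M_f)$ is an isomorphism.

We claim that every effective divisor $E$ of degree at most $3$ on $C$ imposes independent conditions on $H^0(M_f)$. By \eqref{eqn:RR}, we must show that each $\sigma\in H^0(\OO_C(n-3)(E))$ is regular. Choose cubic forms $q_1,q_2$ without a common factor that vanish on $E$, for instance products of general lines through its points. By Lemma~\ref{lem:sections} with $j=n$, the product $q_i\sigma$ is the pull-back of a section $s_i$ on $Y_a$. The section $q_2s_1-q_1s_2$ vanishes on $C$, so it is zero for $d$ large. Thus $s_1/q_1=s_2/q_2$ is regular outside a finite set, and therefore on all of $Y_a$. It pulls back to $\sigma$, which proves the claim.

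The rest is the classical argument of \cite{AC,CH}. The singular points of $f(C)$ lie outside $D$. If $df$ vanished at a point of $C$, then all $v(\xi)$ would vanish there, by their definition. This contradicts the claim, so $f$ is an immersion.

Suppose that the general member has three branches, or two tangent branches, through a point $p$. After an \'etale base change, $p$ and the corresponding points $t_i\in C$ vary regularly with $f$. If $\dot p$ is the derivative of $p$ along $\xi$, then
\[
v(\xi)(t_i)=\Omega\big(\dot p,\,df(t_i)\big).
\]
As $\xi$ varies, these tuples of values span a space of dimension at most $2$ in the first case and at most $1$ in the second. Both contradict the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:NL}, no $Y_a$ has a curve of negative square. So Lemma~\ref{lem:nodal} applies to every component. For large $d$, Lemma~\ref{lem:exists} provides a component of dimension $e$. It has index $1$, because $p_g(Y_a)>0$ for $a\ge2$.
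\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Apply Lemma~\ref{lem:nodal} with $Y_1=\PP^2$, and Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabeta}]
All curves in $V_g(\alpha,\beta)$ have index $1$. By Lemmas~\ref{lem:exists} and~\ref{lem:nodal}, each fiber of $V_g(\alpha,\beta)\to Z(\alpha,\beta)$ is non-empty, of pure dimension $e$, and generically nodal.

Let $W$ be a component of $V_g(\alpha,\beta)$, and let $Z$ be a component of $Z(\alpha,\beta)$ that contains its image. The curves of degree $d$ that cut out a divisor in $Z$ form an irreducible variety of dimension $\dim Z+e+\delta$. In it, $W$ has codimension at most $\delta$, by the remark preceding Lemma~\ref{lem:lower}. Hence $W$ dominates $Z$ and has dimension $e+\dim Z$. Its general fiber is a union of components of some $V_g(\zeta)$, so its general member is nodal.

Suppose that $\beta_1>(n-1)(n-2)$. After choosing the free points of multiplicity at least $2$, the remaining $\beta_1$ points move in a complete, non-special, very ample linear system on $D$. So $Z(\alpha,\beta)$ is non-empty and irreducible of dimension $|\beta|-\binom{n-1}2$. Adding $e$ gives the stated formula.
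\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
The scheme is locally defined by $\delta$ equations in an affine space of dimension $e+\delta$. It has dimension $e$ by Lemma~\ref{lem:nodal}, so it is a local complete intersection. Its tangent space at $f$ is the space of forms of degree $d-n$ through the nodes, which is $H^0(M_f)$.

If the singular locus had a component of dimension at least $e-c$, then Lemma~\ref{lem:sections} and \eqref{eqn:RR} would give $h^0(M_f)=e$ at its general point, a contradiction. Normality follows from Serre's criterion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eps}]
By Lemma~\ref{lem:upper}(1) and \eqref{eqn:RR}, the general member carries a section $\theta$ of $\OO_C(n-3)$ that does not come from the plane. Apply Proposition~\ref{prop:cover} to $\theta$. If the cover were $\PP^2$ itself, then $\vartheta$ would have no poles by \eqref{eqn:negative}, contrary to the choice of $\theta$. The other assertions were noted after Definition~\ref{def:negligible}.
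\end{proof}

\appendix

\section{The Excess for Small Degrees}

The table lists the excess $\dim W-e=p_g(Y_a)$ of Theorem~\ref{thm:main} for $5\le n\le10$ and all divisors $a\ge2$ of $n$.

\begin{center}
\begin{tabular}{c||c|ccc|c|ccc|cc|ccc}
$n$ & 5 & 6 & 6 & 6 & 7 & 8 & 8 & 8 & 9 & 9 & 10 & 10 & 10\\
$a$ & 5 & 2 & 3 & 6 & 7 & 2 & 4 & 8 & 3 & 9 & 2 & 5 & 10\\ \hline
excess & 4 & 1 & 3 & 10 & 20 & 3 & 13 & 35 & 11 & 56 & 6 & 34 & 84
\end{tabular}
\end{center}

\end{document}
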